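# Complete Diagrammatic Calculi for Generalised Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Piedeleu and Zanasi gave a finite, sound and complete calculus of string diagrams for monotone relations between tuples of Booleans. We ask whether every finite set of monotone relations over a finite poset $P$ has such a calculus, and prove that this holds exactly when $P$ has at most two elements. In particular, every finite Boolean constraint language, monotone or not, has a finite complete calculus that needs no additional generators. We also give a finite complete calculus for all monotone relations over any finite poset.

**Keywords:** String diagrams, Monotone relations, Satisfiability, Constraint languages, Finite axiomatisability

## 1 Introduction

In 1978, Schaefer [19] showed that satisfiability is best studied as a family of problems. One fixes a finite set of relations, called a constraint language, and asks whether a conjunction of constraints from that set has a solution. Horn clauses, binary clauses and linear equations all arise in this way.

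This paper determines the domains on which every such language has a finite algebra of its own.

Our starting point is the calculus $\mathsf{SATA}$ of Gu, Piedeleu and Zanasi [14]. Its diagrams have four black generators, which manage variables, and four white generators, which build clauses. They denote monotone relations over the poset $\mathbb B=\{0<1\}$. The main theorem of [14] says that finitely many axioms derive every valid inclusion between these diagrams. Finite complete calculi are also known for linear relations [8], affine relations [6], partial Boolean circuits [5], and spans and matrices indexed by tuples of bits [10, 20]. Each of these results concerns a particular choice of generators.

Completeness for a large language does not pass to a smaller one, because a derivation may travel through diagrams that the smaller language lacks. For instance, [14] compares logic programs using the whole of $\mathsf{SATA}$, and its completeness proof bends wires with the help of a clause that is not Horn.

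We therefore keep the black generators, replace $\mathbb B$ by any finite poset $P$, and replace the white generators by any finite set $\Gamma$ of monotone relations. Ordinary constraint languages are the case where $P$ is discrete. Call $\Gamma$ *finitely based* if its diagrams have a finite, sound and complete theory. We prove the following.

- If $|P|\le 2$, every language over $P$ is finitely based. Over $\mathbb B$ the axioms are given by one explicit list.
- If $|P|\ge 3$, some language over $P$ is not finitely based.
- For every $P$, the class of all monotone relations over $P$ is generated by a finitely based language.

The same threshold appears in equational logic: every two-element algebra has a finite basis of identities [15], while some three-element algebra does not [16]. Those theorems concern identities between terms. Our inclusions have existential quantifiers on both sides, and need different arguments.

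**Synopsis.** Section 2 sets up the semantics. Section 3 introduces the calculi and states the main theorem. Section 4 constructs the languages with no finite calculus. Section 5 proves the completeness results, using some routine derivations from Appendix A.

## 2 Constraint Languages and Monotone Relations

**Definition 2.1.** A *monotone relation* $R\colon X\to Y$ between posets is a set $R\subseteq X\times Y$ such that $x'\le x$, $(x,y)\in R$ and $y\le y'$ imply $(x',y')\in R$.

Monotone relations form a symmetric monoidal category $\mathsf{MonRel}$, ordered by inclusion. We write $;$ for relational composition, $\oplus$ for the product, and $R^k$ for the product of $k$ copies of $R$. The identity on $X$ is its order relation.

**Definition 2.2.** Let $P$ be a finite non-empty poset. A *language* over $P$ is a finite set of monotone relations $P^m\to P^n$, where $m,n\ge0$ may vary.

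We also need a little logic. A *regular formula* is built from relation symbols, equality and truth by conjunction and existential quantification. A *sequent* $\varphi\vdash\psi$ is a universally quantified implication between regular formulas in a common list of free variables. Its *width* is the number of these variables plus the number of bound variables of $\varphi$.

A relational structure $Y$ is a *retract* of $A$ if there are homomorphisms $Y\to A\to Y$ that compose to the identity. The power $A^0$ is a single point at which all relations hold. The next lemma is used for both our positive and our negative results.

**Lemma 2.3 (Locality).** *Let $A$ and $X$ be structures of the same signature. Suppose that every set of at most $t$ elements of $X$ lies in an induced substructure that is a retract of a finite power of $A$. Then every sequent of width at most $t$ that is valid in $A$ holds in $X$.*

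*Proof.* Regular formulas are evaluated coordinatewise in powers and are preserved by homomorphisms. So a sequent $\varphi\vdash\psi$ valid in $A$ holds in all retracts of powers of $A$. If $\varphi(\bar x)$ holds in $X$, choose such a substructure $Y$ containing $\bar x$ and the existential witnesses. Then $\varphi(\bar x)$ holds in $Y$, so $\psi(\bar x)$ holds in $Y$ and hence in $X$. ∎

## 3 The Diagrammatic Calculi

**Definition 3.1.** For a language $\Gamma$, let $\mathsf{Syn}_\Gamma$ be the free strict symmetric monoidal category on one object, with a generator $m\to n$ for each $R\colon P^m\to P^n$ in $\Gamma$, and the four *black* generators
$$\Delta\colon1\to2,\qquad \varepsilon\colon1\to0,\qquad \nabla\colon2\to1,\qquad \eta\colon0\to1 .$$
Its morphisms are called *diagrams*.

An *interpretation* is a poset $X$ with a monotone relation of the appropriate type for each symbol of $\Gamma$. It determines a symmetric monoidal functor $\langle\cdot\rangle_X$ to $\mathsf{MonRel}$, in which $\varepsilon$ and $\eta$ denote the full relations and
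$$\langle\Delta\rangle_X=\{(x,(y,y')) : x\le y,\ x\le y'\},\qquad \langle\nabla\rangle_X=\{((x,x'),y): x\le y,\ x'\le y\}.$$
We drop the subscript for the intended interpretation $P$. A relation is *definable* if it has the form $\langle c\rangle$, and an inequality $c\le d$ is *valid* if $\langle c\rangle\subseteq\langle d\rangle$.

For each diagram $c$, a single regular formula in $\le$ and the symbols of $\Gamma$ defines $\langle c\rangle_X$ in every interpretation. Thus an inequality between diagrams can be read as a sequent.

**Definition 3.2.** A *theory* $E$ is a set of inequalities between diagrams of equal type, an equation counting as two inequalities. Let $\le_E$ be the least preorder that contains $E$ and is compatible with $;$ and $\oplus$. The theory is *sound and complete* if $c\le_Ed\iff\langle c\rangle\subseteq\langle d\rangle$ for all $c,d$ of equal type. A language is *finitely based* if it has a finite sound and complete theory.

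**Theorem 3.3 (Main theorem).** *Let $P$ be a finite non-empty poset.*

1. *Every language over $P$ is finitely based if and only if $|P|\le2$.*
2. *Some language over $P$ defines all monotone relations $P^m\to P^n$, for all $m,n$. Every such language is finitely based.*

The proof occupies Sections 4 and 5. We first record two ways of transferring a finite basis.

**Lemma 3.4 (Change of generators).** *If $\Gamma$ and $\Gamma'$ define the same relations and $\Gamma'$ is finitely based, then so is $\Gamma$.*

*Proof.* Choosing definitions of the generators gives functors $F\colon\mathsf{Syn}_\Gamma\to\mathsf{Syn}_{\Gamma'}$ and $G\colon\mathsf{Syn}_{\Gamma'}\to\mathsf{Syn}_\Gamma$ that preserve the semantics. Let $E'$ be a finite basis for $\Gamma'$. Take $G(E')$ together with the equations $g=GFg$ for $g\in\Gamma$. If $c\le d$ is valid, this theory derives $c=GFc\le GFd=d$. ∎

**Lemma 3.5 (Retracts).** *Let the poset $C$ be a retract of $P$. If every language over $P$ is finitely based, so is every language over $C$.*

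*Proof.* Let $i\colon C\to P$ and $r\colon P\to C$ be monotone with $r\circ i=\mathrm{id}$, and let $\Gamma$ be a language over $C$. For a monotone relation $R$ over $C$, put $R^P=\{(a,b):(ra,rb)\in R\}$. Let $\Gamma^P$ consist of $e=\mathrm{id}^P$ and all $R^P$ with $R\in\Gamma$. Let $F\colon\mathsf{Syn}_{\Gamma^P}\to\mathsf{Syn}_\Gamma$ send $R^P$ to $R$ and $e$ to $\mathrm{id}$.

Both $r$ and $i$ preserve the order and the generators. So $r$ maps $\langle c\rangle$ into $\langle Fc\rangle$, and $i$ maps $\langle Fc\rangle$ into $\langle c\rangle$. It follows that $F$ preserves valid inequalities.

Given a diagram $c$ over $\Gamma$, form $c'$ by replacing each $R$ by $R^P$ and placing $e$ on every boundary wire. Then $Fc'=c$, and the same two inclusions give $\langle c'\rangle=\langle c\rangle^P$. If $E$ is a finite basis for $\Gamma^P$ and $c\le d$ is valid, then $c'\le_Ed'$, and so $c\le_{F(E)}d$. Thus $F(E)$ is a finite basis for $\Gamma$. ∎

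### 3.1 The axioms over $\mathbb B$

Let $k_{m,n}\colon\mathbb B^m\to\mathbb B^n$ be the clause $x_1\wedge\dots\wedge x_m\le y_1\vee\dots\vee y_n$. The white generators of [14] are $k_{2,1},k_{1,2},k_{0,1},k_{1,0}$. Note that $k_{1,1}$ is the identity and $k_{0,0}$ is empty.

For sets $A$ of inputs and $B$ of outputs, write $A\to B$ for the clause $\bigwedge A\le\bigvee B$, of *type* $(|A|,|B|)$. Let $t_{A,B}$ be the assignment whose true inputs are exactly $A$ and whose false outputs are exactly $B$. It violates $A'\to B'$ if and only if $A'\subseteq A$ and $B'\subseteq B$.

If $R$ is monotone, the pairs $(A,B)$ with $t_{A,B}\notin R$ form an upward closed set. So $R$ is the intersection of the clauses $A\to B$ given by the minimal such pairs. We call these its *prime* clauses.

**Definition 3.6.** For a language $\Gamma$ over $\mathbb B$, let $S\subseteq\mathbb N^2$ be the least set that contains $(1,1)$ and the types of all prime clauses of members of $\Gamma$, and is closed under two rules:

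- *cut:* from $(m,n+1)$ and $(m'+1,n')$ infer $(m+m',n+n')$;
- *contraction:* from $(m+2,n)$ infer $(m+1,n)$, and from $(m,n+2)$ infer $(m,n+1)$.

Call $S$ *unbounded* if it contains $(2,1)$ or $(1,2)$, and *bounded* otherwise. We define generators $\Sigma_S$ and diagrams $s_{m,n}$ over $\Sigma_S$, for $(m,n)\in S$, as follows.

If $S$ is bounded, $\Sigma_S$ consists of all $k_{m,n}$ with $(m,n)\in S\setminus\{(1,1)\}$. We put $s_{m,n}=k_{m,n}$ for these types, and $s_{1,1}=\mathrm{id}$.

If $S$ is unbounded, $\Sigma_S$ consists of those of $k_{2,1},k_{1,2},k_{0,1},k_{1,0},k_{0,0}$ whose type is in $S$. Put
$$a_0=k_{0,1},\qquad a_1=\mathrm{id},\qquad a_{m+1}=(a_m\oplus\mathrm{id});k_{2,1}\quad(m\ge1),$$
and let $b_n\colon1\to n$ be the mirror image of $a_n$. Then $s_{0,0}=k_{0,0}$, and $s_{m,n}=a_m;b_n$ for all other types.

Here the *mirror image* reverses composition and exchanges $\Delta$ with $\nabla$, $\varepsilon$ with $\eta$, and $k_{m,n}$ with $k_{n,m}$.

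**Lemma 3.7.** *The set $\Sigma_S$ is finite. For $(m,n)\in S$, the diagram $s_{m,n}$ uses only generators from $\Sigma_S$ and denotes $k_{m,n}$. The languages $\Gamma$ and $\Sigma_S$ define the same relations.*

*Proof.* Suppose $S$ is bounded. By contraction, its only type with both entries positive is $(1,1)$. A nontrivial cut therefore takes $(0,n)$ and $(m,0)$ to $(m-1,n-1)$. Neither rule increases the largest entry, so $S$ is finite.

Suppose $S$ is unbounded and $(m,n)\in S\setminus\{(0,0)\}$. If $m=0$, contraction gives $(0,1)\in S$. If $m\ge2$, it gives $(2,1)\in S$ or $(2,0)\in S$. In the latter case $(2,1)\in S$ as well, since cutting $(1,2)$ with $(2,0)$ yields $(2,1)$. So $a_m$ is available, and symmetrically so is $b_n$. Clearly $a_m;b_n$ denotes $k_{m,n}$.

Black generators express intersections, so each $R\in\Gamma$ is definable from $\Sigma_S$ through its prime clauses. Conversely, let $A\to B$ be a prime clause of $R$. Attach $\eta$ to the inputs outside $A$ and $\varepsilon$ to the outputs outside $B$. By monotonicity this fixes those inputs at $0$ and those outputs at $1$. By minimality the result is $k_{|A|,|B|}$. Finally, cut is realised by joining two clauses along one wire, and contraction by $\Delta$ or $\nabla$. ∎

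Write $\Delta_m,\varepsilon_m,\nabla_m,\eta_m$ for the black operations on $m$ wires at once. For $c,d\colon m\to n$, put
$$c\cap d=\Delta_m;(c\oplus d);\nabla_n,\qquad \top=\varepsilon_m;\eta_n .$$
We give distinct names to all boundary wires. For lists $\bar x$ and $\bar y$ of input and output names, possibly with repetitions, $c(\bar x;\bar y)$ is the diagram in which $\Delta,\varepsilon$ route the inputs $\bar x$ to $c$, and $\nabla,\eta$ route the outputs of $c$ to $\bar y$. By (A1) below, the choice of routing does not matter.

---

**Figure 1: The axioms.** In (A4), $g\colon m\to n$ ranges over $\Sigma_S$. Each scheme (K) comes with its mirror image, and applies whenever the types in it belong to $S$.

- **(A1)** $(\Delta,\varepsilon)$ is a commutative comonoid and $(\nabla,\eta)$ is a commutative monoid.
- **(A2)** $\nabla;\Delta=\Delta_2;(\nabla\oplus\nabla)$, $\ \eta;\Delta=\eta\oplus\eta$, $\ \nabla;\varepsilon=\varepsilon\oplus\varepsilon$, $\ \eta;\varepsilon=\mathrm{id}_0$.
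- **(A3)** $\Delta;\nabla=\mathrm{id}$, $\ \mathrm{id}\le\varepsilon;\eta$.
- **(A4)** $g;\Delta_n\le\Delta_m;(g\oplus g)$, $\ g;\varepsilon_n\le\varepsilon_m$.
- **(K1)** $s_{m,n}$ is invariant under permutations of its inputs.
- **(K2)** $(s_{m,n+1}\oplus\mathrm{id}_{m'});(\mathrm{id}_n\oplus s_{m'+1,n'})=s_{m+m',n+n'}$.
- **(K3)** $(\Delta\oplus\mathrm{id}_m);s_{m+2,n}=s_{m+1,n}$.
- **(K4)** $(\nabla\oplus\mathrm{id}_m);s_{m+1,n}=s_{m+1,n}(z,\bar x;\bar y)\cap s_{m+1,n}(z',\bar x;\bar y)$, $\ (\eta\oplus\mathrm{id}_m);s_{m+1,n}=\top$.
- **(K5)** $s_{m,n}(\bar x;\bar y)\le s_{m',n'}(\bar x,\bar x';\bar y,\bar y')$ for $m\le m'$ and $n\le n'$.
- **(L)** $(\mathrm{id}\oplus k_{p,2}\oplus\mathrm{id});(\nabla\oplus\nabla);k_{2,q}=(\mathrm{id}\oplus\varepsilon_p\oplus\mathrm{id});k_{2,q}$ for $k_{p,2},k_{2,q}\in\Sigma_S$.

---

The theory $E_S$ consists of (A1)–(A4), (L), and instances of (K1)–(K5). If $S$ is bounded we take all instances. If $S$ is unbounded we take only those in which each $s_{m,n}$ has $m+n\le4$. In both cases $E_S$ is finite.

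**Theorem 3.8 (Soundness and completeness over $\mathbb B$).** *For diagrams $c,d$ over $\Sigma_S$ of equal type, $c\le_{E_S}d$ if and only if $\langle c\rangle\subseteq\langle d\rangle$.*

The axioms have simple readings.

- The A block makes $\cap$ a meet, as in a cartesian bicategory [9].
- (K2) is resolution. It contains the Frobenius law, and the view of clauses as Frobenius spiders is taken from [14].
- (K3) merges repeated literals, (K4) is distributivity, and (K5) is subsumption.
- (L) deletes a clause whose resolvent would be a tautology. It plays the part of loop removal in [14], but needs no cup or cap.

**Example 3.9.** The set $S=\mathbb N^2$ gives the diagrams of [14], with $k_{0,0}=k_{0,1};k_{1,0}$ as an abbreviation. The set $\{(m,n):n\le1\}$ gives a complete calculus for Horn clauses in which every intermediate diagram is Horn. The set $\{(m,n):m+n\le2\}$ does the same for 2-SAT.

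## 4 Languages without a Finite Calculus

We follow a method familiar from equational logic since Birkhoff [2]: we build structures that violate a valid law, although all their small parts are well behaved.

**Lemma 4.1.** *Let $\Gamma$ be a language over $P$. Suppose that for every $n\ge2$ there are a valid inequality $c_n\le d_n$ and an interpretation $X$ in which it fails. Suppose also that any $n-1$ elements of $X$ lie in an induced substructure that is a retract of a finite power of $(P;\le,\Gamma)$. Then $\Gamma$ is not finitely based.*

*Proof.* Let $E$ be a finite sound theory, and take $n$ larger than the widths of its axioms. By Lemma 2.3 the axioms hold in $X$. Then everything derivable from $E$ holds in $X$, so $c_n\le d_n$ is not derivable. ∎

### 4.1 Two conjunctions that cannot be compared locally

In this subsection $\le$ is the usual order on $C=\{0,1,2\}$. The order $\sqsubseteq$ of the poset is any one of the following:

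- $\le$ itself;
- the order whose only strict inequality is $1\sqsubset2$;
- equality.

Define $F,G\colon2\to1$ and $Z_0,Z_1\colon1\to0$ by
$$F(x,x';y)\iff\min(x,x',1)\le y,\qquad G(x,x';y)\iff\max(\min(x,x'),1)\le y,$$
$$Z_0(x)\iff x\le0,\qquad Z_1(x)\iff x\le1 .$$
These relations are monotone for $\le$, and hence for $\sqsubseteq$.

**Proposition 4.2.** *For each of the three orders, $\{F,G,Z_0,Z_1\}$ is not finitely based.*

*Proof.* Let $c_n\colon n\to0$ combine its inputs using $n-1$ copies of $F$ and then apply $Z_0$. Define $d_n$ in the same way from $G$ and $Z_1$. Then $c_n$ says that some input is $0$, and $d_n$ says that some input is at most $1$. So $c_n\le d_n$ is valid.

*The interpretation.* Write $[n]=\{1,\dots,n\}$, and let
$$X=\{(\alpha,\beta):\alpha\subseteq[n],\ \beta\in\{0,1\},\ \text{and }|\alpha|\ge n-1\text{ if }\beta=1\}.$$
In the three respective cases, $(\alpha,\beta)\sqsubseteq(\alpha',\beta')$ means:

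- $\alpha\subseteq\alpha'$ and $\beta\le\beta'$;
- $\alpha=\alpha'$ and $\beta\le\beta'$;
- equality.

On inputs $(\alpha,\beta),(\alpha',\beta')$ and output $(\alpha'',\beta'')$, let $F$ hold if $\alpha\cap\alpha'\subseteq\alpha''$. Let $G$ hold if $\alpha''=[n]$ and $\min(\beta,\beta')\le\beta''$. Let $Z_0$ hold only of $(\varnothing,0)$, and let $Z_1$ hold when $\beta=0$. All four relations are monotone.

Take the inputs $x_i=([n]\setminus\{i\},1)$. They satisfy $c_n$, because their first components have empty intersection. They do not satisfy $d_n$, because every output of $G$ is forced to have $\beta=1$.

*Small parts.* Put $X_j=\{(\alpha,\beta)\in X:\beta=0\text{ or }j\in\alpha\}$. An element of $X$ lies outside at most one $X_j$, so any $n-1$ elements lie in a common $X_j$.

Send $(\alpha,\beta)\in X_j$ to the tuple $y\in C^n$ obtained from the indicator vector of $\alpha$ by adding $\beta$ in coordinate $j$. Comparing the definitions of the five relations shows that this is an isomorphism onto the induced substructure
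$$Y=\{y\in C^n: y_i\le1\text{ for }i\ne j,\text{ and }y\text{ has at most one zero if }y_j=2\}.$$
Define $r\colon C^n\to Y$ as follows. It lowers every $2$ outside coordinate $j$ to $1$. It also lowers a $2$ in coordinate $j$ to $1$ if the tuple has at least two zeros.

The map $r$ fixes $Y$, is monotone for $\le$, satisfies $r(y)\le y$, and does not change the set of zero coordinates. Hence it preserves $\sqsubseteq$, $F$, $Z_0$ and $Z_1$.

If $G(y,y';y'')$ holds, then $y''$ has no zero. So $r(y'')$ has no zero and $r(y'')_j=y''_j$. Since $r(y)\le y$ and $r(y')\le y'$, and neither has a $2$ outside coordinate $j$, we get $G(ry,ry';ry'')$. Thus $Y$ is a retract of $C^n$, and Lemma 4.1 applies. ∎

### 4.2 Linear equations on partial bits

Let $V=\{*\}\cup\mathbb F_2$, where $*$ is below the incomparable elements $0$ and $1$. Define monotone relations $K\colon1\to1$ and $A\colon2\to1$ by
$$K(x;p)\iff p\in\mathbb F_2,\ x\le0,\ x\le p,$$
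$$A(x,x';y)\iff y=p+p'\text{ for some }p,p'\in\mathbb F_2\text{ with }x\le p,\ x'\le p' .$$
The counterexample uses a classical fact: distributivity of a family of subspaces cannot be tested on subfamilies of bounded size (see [17, Chapter 1] for background).

**Proposition 4.3.** *The language $\{K,A\}$ over $V$ is not finitely based.*

*Proof.* Let $A_n\colon n\to1$ be a tree of copies of $A$, and let $L=(K\oplus K);\nabla$. With inputs $x_0,\dots,x_n$ and output $y$, put
$$c_n=K(x_0;y)\cap(K^n;A_n)(x_1,\dots,x_n;y),\qquad d_n=(L^n;A_n)(x_0,x_1,x_0,x_2,\dots,x_0,x_n;y).$$
Outputs of $K$ are maximal elements. So $c_n$ says that $K(x_0;y)$ holds and that $y=\sum p_i$ for some $p_i$ with $K(x_i;p_i)$. Likewise $d_n$ says that $y=\sum q_i$ for some $q_i$ with both $K(x_0;q_i)$ and $K(x_i;q_i)$.

To see that $c_n\le d_n$ is valid, assume $c_n$. Then every $x_i\le0$. If $y=0$, take all $q_i=0$. If $y=1$, then $x_0=*$, and some $p_i=1$, which forces $x_i=*$. Take $q_i=1$ for this $i$, and $0$ for the others.

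*The interpretation.* Let $W=\mathbb F_2^n$ have basis $e_1,\dots,e_n$, and put $e_0=e_1+\dots+e_n$. Let $X=\{*,\ell_0,\dots,\ell_n\}\cup W$. Order it by making $*$ least and putting $\ell_i$ below exactly the two vectors $0$ and $e_i$. Interpret $K$ and $A$ by the formulas above, with $W$ in place of $\mathbb F_2$.

The tuple $(\ell_0,\dots,\ell_n;e_0)$ satisfies $c_n$, with $p_i=e_i$. In $d_n$, each $q_i$ would lie in $\{0,e_0\}\cap\{0,e_i\}=\{0\}$. So the tuple does not satisfy $d_n$.

*Small parts.* Any $n$ elements of $X$ lie in $X\setminus\{\ell_j\}$ for some $j$. The vectors $e_i$ with $i\ne j$ form a basis, and we use it to identify $W$ with $\mathbb F_2^n\subseteq V^n$. Send $\ell_i$ to the tuple with $*$ in the coordinate of $e_i$ and $0$ elsewhere. Send $*$ to $(*,\dots,*)$. This identifies $X\setminus\{\ell_j\}$ with an induced substructure $Y$ of $V^n$.

Let $r\colon V^n\to Y$ fix $Y$ and send everything else to $(*,\dots,*)$. It is monotone, because $Y$ without its least element is upward closed in $V^n$. It satisfies $r(y)\le y$ and fixes $\mathbb F_2^n$, which contains all outputs of $K$ and $A$. So it preserves $K$ and $A$, and Lemma 4.1 applies. ∎

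### 4.3 All larger posets

**Proposition 4.4.** *If $|P|\ge3$, some language over $P$ is not finitely based.*

*Proof.* Reflecting diagrams transfers Proposition 4.3 to $V^{op}$. With Proposition 4.2, this covers all five posets with three elements. By Lemma 3.5 it remains to find a three-element retract of $P$.

If $P$ contains a chain $u_0<u_1<u_2$, send $x$ to the largest $u_i\le x$, or to $u_0$ if there is none.

Suppose there is no such chain, but $u<v$ and $u<w$ for some $v\ne w$. Send all minimal elements to $u$, fix $w$, and send all other elements to $v$. This is a retraction onto $\{u,v,w\}$. The case of an element above two others is dual.

Otherwise $P$ is a disjoint union of chains with one or two elements. If one of them has two elements, keep it and send the rest of $P$ to a single element outside it. If none does, $P$ is discrete and retracts onto any three of its elements. ∎

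## 5 Soundness and Completeness

The positive part of Theorem 3.3 is proved in three steps.

- We prove Theorem 3.8 by rewriting each diagram to a meet of clauses. As in [14], completeness then comes down to subsumption. Since wires cannot in general be bent, we remove them by Davis–Putnam resolution [12] in an order that never creates feedback.
- We transfer the result to all monotone relations over an arbitrary finite poset.
- We treat the discrete two-element poset, using Post's classification together with the first step.

### 5.1 Normal form and completeness over $\mathbb B$

The A and K axioms are sound by inspection. For (L), we have $p,q\in\{0,1\}$. With outer inputs $z_1,z_2$, the left side asks for $w_1,w_2$ satisfying the clause $k_{p,2}$ such that $z_1\vee w_1$ and $z_2\vee w_2$ satisfy $k_{2,q}$. This implies the right side by monotonicity. Conversely, suppose the right side holds. If some $z_i=0$, take $w_i=0$ and set the other $w$ to $1$. If $z_1=z_2=1$, take $w_1=w_2=1$.

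For the rest of this subsection, equalities and inequalities are those derivable in $E_S$. By Lemma A.1, all instances of (K1)–(K5) are available.

**Lemma 5.1.** *The operation $\cap$ is a meet and $\top$ is a greatest element. Composition on either side with a black diagram preserves both.*

*Proof.* By (A1) and (A2), black diagrams are homomorphisms for both $(\Delta,\varepsilon)$ and $(\nabla,\eta)$. This gives the second claim. It also shows, by induction, that (A4) holds for every diagram $c$. With (A3) we obtain
$$c\le c;\varepsilon_n;\eta_n\le\top,\qquad c=c;\Delta_n;\nabla_n\le c\cap c .$$
Finally, $\cap$ is monotone, and by (A1) it is commutative with unit $\top$. So it is a meet. ∎

A *clause diagram* is a diagram $s_{m,n}(\bar x;\bar y)$ with no repeated name. By (K1) it depends only on its two sets of names. A *normal form* is a finite meet of clause diagrams, the empty meet being $\top$.

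Let $c$ have inputs $I$ and outputs $O\sqcup\{z\}$, and let $d$ have inputs $I\sqcup\{z\}$ and outputs $O$. Their *cut* is
$$c\circ_zd=\Delta_I;(c\oplus\mathrm{id}_I);(\mathrm{id}_O\oplus d);\nabla_O .$$
It joins $c$ to $d$ along the single wire $z$, and lets them share their other boundary wires.

**Lemma 5.2 (Cut).** *Let $c$ and $d$ be normal forms in which every clause contains $z$. Then $c\circ_zd$ equals the meet of the clause diagrams $A\cup A'\to B\cup B'$, where $A\to B\cup\{z\}$ ranges over the clauses of $c$ and $A'\cup\{z\}\to B'$ over those of $d$.*

*Proof.* Let $D$ be a clause of $d$. By (K4), attaching $\nabla$ to its input $z$ gives the meet of two copies of $D$, one for each input of $\nabla$. Attaching $\eta$ gives $\top$. By Lemma 5.1 the same two statements hold for $d$.

In $(c_1\cap c_2)\circ_zd$, the wire $z$ comes from a $\nabla$, and in $\top\circ_zd$ it comes from an $\eta$. Using (A1), we get
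$$(c_1\cap c_2)\circ_zd=(c_1\circ_zd)\cap(c_2\circ_zd),\qquad \top\circ_zd=\top .$$
The mirror argument shows that, for a clause $C$ of $c$, the operation $C\circ_z(-)$ preserves $\cap$ and $\top$. So $c\circ_zd$ is the meet of the cuts $C\circ_zD$. Each of these is the stated resolvent, by (K2) followed by (K1) and (K3) to merge repeated names. Its type lies in $S$ by the closure rules. ∎

**Lemma 5.3 (Normal form).** *Every diagram over $\Sigma_S$ equals a normal form.*

*Proof.* The identity is the meet of the diagrams $s_{1,1}(x_i;y_i)$. Every diagram arises from an identity by composing on the right with permutations and with diagrams $\mathrm{id}\oplus g$, where $g$ is a generator. Permutations only rename outputs. So let $c$ be a normal form, and consider $c;(\mathrm{id}\oplus g)$.

*Suppose $g$ is black.* By Lemma 5.1 we may assume that $c$ is a single clause.

- The generator $\eta$ adds an unused output.
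- The generator $\nabla$ identifies two names, and (K3) removes any repetition.
- If $\Delta$ or $\varepsilon$ acts on a name of the clause, the mirror of (K4) gives two clauses or $\top$, respectively. If it acts on an unused name, (A2) leaves the clause unchanged.

*Suppose $g=k_{p,q}$*, with inputs $z_1,\dots,z_p$ and outputs $\bar y$. We first delete every clause $C$ of $c$ that contains two of the $z_i$. There are two cases.

If $S$ is bounded, then $g=k_{p,0}$ and $C$ has type $(0,n)$, with $p,n\ge2$. Cut gives $(p-1,n-1)\in S$, which forces $p=n=2$. The outputs of $C=k_{0,2}$ are merged by two $\nabla$'s into the inputs of $g$, so (L) deletes $C$.

If $S$ is unbounded, then $g=k_{2,1}$. By (K1) and (K2), we can write $C$ as $s_{m,n+1};(\mathrm{id}_n\oplus k_{1,2})$, where $k_{1,2}$ has outputs $z_1,z_2$. Now (L) replaces this $k_{1,2}$ by $\varepsilon$. The mirror of (K4) then turns $C$ into $\top$.

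We may therefore write $c=c_0\cap c_1\cap\dots\cap c_p$. Here no clause of $c_0$ contains any $z_i$, and for $i\ge1$ every clause of $c_i$ contains $z_i$ and no other $z_j$. By (A1),
$$c;(\mathrm{id}\oplus g)=c_0\cap\Big(c_1\circ_{z_1}\big(\cdots\big(c_p\circ_{z_p}g(z_1,\dots,z_p;\bar y)\big)\cdots\big)\Big).$$
Evaluate the cuts from the inside out with Lemma 5.2. After the cut on $z_i$, every resulting clause contains the inputs $z_1,\dots,z_{i-1}$. So the lemma applies at each stage, and the result is a normal form. ∎

*Proof of Theorem 3.8.* Let $\langle c\rangle\subseteq\langle d\rangle$. By Lemma 5.3 and soundness, we may assume that both diagrams are normal forms. Let $A\to B$ be a clause of $d$. The assignment $t_{A,B}$ violates $d$, so it violates some clause $A'\to B'$ of $c$. Then $A'\subseteq A$ and $B'\subseteq B$, and (K5) gives $c\le(A\to B)$. Since $d$ is the meet of its clauses, $c\le d$. ∎

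### 5.2 All monotone relations over a finite poset

In $\mathsf{MonRel}$, a finite poset with at least two elements is a retract of a power of $\mathbb B$, and has $\mathbb B$ as a retract. A finite presentation can then be transported by the standard technique of splitting idempotents.

**Proposition 5.4.** *If $|P|\ge2$, some finitely based language defines all monotone relations between powers of $P$.*

*Proof.* Fix an order embedding $\iota\colon P\to\mathbb B^k$, and elements $p,q\in P$ with $q\not\le p$. Define
$$f=\{(x,z):\iota x\le z\}\colon P\to\mathbb B^k,\qquad \bar f=\{(z,x):z\le\iota x\}\colon\mathbb B^k\to P,$$
$$u=\{(b,x):b=0\text{ or }q\le x\}\colon\mathbb B\to P,\qquad \bar u=\{(x,b):b=1\text{ or }x\le p\}\colon P\to\mathbb B .$$
Then $f;\bar f=\mathrm{id}_P$ and $u;\bar u=\mathrm{id}_{\mathbb B}$.

By a *Boolean diagram* we mean one over $\Sigma_{\mathbb N^2}$. These define all monotone relations between powers of $\mathbb B$. Our language over $P$ consists of
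$$e=\bar u;u,\qquad \hat f=f;u^k,\qquad \check f=\bar u^k;\bar f,\qquad \hat g=\bar u^m;g;u^n,$$
where $g\colon m\to n$ ranges over the Boolean generators, including the black ones.

For a Boolean diagram $c\colon m\to n$, form $\hat c$ by replacing each $g$ by $\hat g$ and placing $e$ on every boundary wire. Then $\langle\hat c\rangle=\bar u^m;\langle c\rangle;u^n$, and so
$$\langle\hat f^m;\hat c;\check f^n\rangle=f^m;\langle c\rangle;\bar f^n\qquad\text{for }c\colon km\to kn. \tag{1}$$
Any monotone relation $R\colon P^m\to P^n$ is obtained from (1) by choosing $\langle c\rangle=\bar f^m;R;f^n$. Fix such a diagram $c_h$ for each generator $h$ over $P$, including the black ones. Fix also a Boolean diagram $w$ denoting $\bar f;f$. Take the following finite set of valid axioms:

- (a) $e;e=e$, and $e^m;\hat g=\hat g=\hat g;e^n$ for each Boolean generator $g$;
- (b) $\hat c\le\hat d$ for each axiom $c\le d$ of $E_{\mathbb N^2}$;
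- (c) $\hat f;e^k=\hat f$, $\ \hat f;\check f=\mathrm{id}$, and $\check f;\hat f=\hat w$;
- (d) $h=\hat f^m;\widehat{c_h};\check f^n$ for each generator $h\colon m\to n$ over $P$.

By (a), the map $c\mapsto\hat c$ preserves $;$ and $\oplus$. By (b) and Theorem 3.8, it therefore sends valid inequalities to derivable ones.

Every diagram $d\colon m\to n$ over $P$ is derivably equal to $\hat f^m;\hat c;\check f^n$ for some Boolean diagram $c$. For generators this is (d). For identities and symmetries it follows from the first two equations of (c). It is preserved by $\oplus$, and the last equation of (c) shows that it is preserved by composition.

By (c) we may moreover replace $c$ by $w^m;c;w^n$. After this replacement, (1) gives $\langle c\rangle=\bar f^m;\langle d\rangle;f^n$. So if $\langle d\rangle\subseteq\langle d'\rangle$, the associated Boolean diagrams satisfy $\langle c\rangle\subseteq\langle c'\rangle$. Hence $\hat c\le\hat c'$ is derivable, and so is $d\le d'$. ∎

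### 5.3 Arbitrary Boolean constraints

When $P$ is discrete, a language is just a finite relational structure $A$. We use two theorems of Bonchi, Seeber and Sobociński [7].

- Diagrams and regular formulas translate into each other, preserving their meaning in every structure.
- For each finite signature, a finite theory $\mathsf{CB}$, that of cartesian bicategories, derives exactly the inclusions that hold in all structures.

Call a finite set $T$ of sequents valid in $A$ a *basis* of $A$ if every model of $T$ satisfies all sequents valid in $A$.

**Lemma 5.5.** *A language over a discrete poset is finitely based if and only if its structure has a basis.*

*Proof.* A finite sound and complete theory, read as a set of sequents, is a basis.

Conversely, let $T$ be a basis. Add its sequents to $\mathsf{CB}$ as inequalities between diagrams. Let $\varphi\vdash\psi$ be valid in $A$, so that it follows from $T$. By completeness of the chase [1], there are regular formulas $\varphi=\varphi_0,\dots,\varphi_r$ with two properties. First, $\varphi_r\vdash\psi$ holds in all structures. Second, up to logical equivalence, each step $\varphi_i,\varphi_{i+1}$ has the form
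$$\exists\bar y\,(\theta\wedge\alpha(\bar t)),\qquad\exists\bar y\,(\theta\wedge\beta(\bar t)),$$
where $\alpha\vdash\beta$ is in $T$ and $\bar t$ is a list of variables.

The theory $\mathsf{CB}$ derives the logical equivalences and the final inclusion. Each step is an added axiom applied inside a context. ∎

By Lemma 3.4, having a basis therefore depends only on which relations are definable by regular formulas. We first deal with all structures that define the Boolean order.

**Proposition 5.6.** *A structure on $\{0,1\}$ with finitely many relations has a basis if it defines $\le$ by a regular formula.*

*Proof.* For a regular formula $\varphi(\bar x)$, put
$$\varphi^\#(\bar a;\bar b)=\exists\bar x\,(\bar a\le\bar x\wedge\bar x\le\bar b\wedge\varphi(\bar x)).$$
In any poset this is a monotone relation, and $\varphi(\bar x)$ is equivalent to $\varphi^\#(\bar x;\bar x)$. So we may replace each relation $R$ of the structure by $R^\#$. By Lemma 3.7, we may then assume that the structure is $(\{0,1\};\le,\Sigma_S)$ for some $S$.

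Let $T$ say that $\le$ is a partial order, that the symbols of $\Sigma_S$ are monotone, and that the axioms of $E_S$ hold. Each model $X$ of $T$ is an interpretation. By Theorem 3.8, it satisfies every inequality between diagrams that is valid over $\mathbb B$.

We claim that feedback can be eliminated in all these models at once. Let $c$ have an input $z$ and an output $z'$, and put it in normal form. Group its clauses into four meets:

- $c_0$, of the clauses containing neither name;
- $c_+$, of those containing only $z'$;
- $c_-$, of those containing only $z$;
- $c_\pm$, of those containing both.

By (K5), the clauses of $c_\pm$ hold in $X$ whenever $z=z'$. So the relation obtained by identifying $z'$ with $z$ and quantifying it existentially is denoted, in every model of $T$, by the diagram $c_0\cap(c_+\circ_zc_-)$.

Now take a regular formula $\varphi$. Write $\varphi^\#$ in prenex form, replacing each equality by two inequalities. Give each quantified variable an input copy and an output copy. Use the input copy in the input positions of atoms, including the left side of $\le$, and the output copy in the output positions. The conjunction of the atoms is then denoted by a diagram. Applying the claim to each quantified variable gives a diagram $c_\varphi$ that denotes $\varphi^\#$ in every model of $T$.

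If $\varphi\vdash\psi$ is valid in our structure, then $c_\varphi\le c_\psi$ is valid over $\mathbb B$. So $\varphi^\#$ implies $\psi^\#$ in every model of $T$. Setting $\bar a=\bar b$ gives $\varphi\vdash\psi$ there. ∎

The remaining structures are known explicitly. The following statement is read off Post's lattice [18], through the correspondence between polymorphisms and regular definability [3, 13]. Generators for all the classes are tabulated in [4].

**Theorem 5.7 (Post's classification).** *Let $A$ be a structure on $\{0,1\}$ with finitely many relations, all non-empty and of positive arity. Suppose that negation is not an automorphism of $A$, and that $A$ does not define $\le$. Then, up to exchanging $0$ and $1$, the structure $A$ is interdefinable by regular formulas with one of the following:*

- *(a) $x+y=z$ over $\mathbb F_2$, with or without $x=1$;*
- *(b) $x\ne y$, together with $x=0$;*
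- *(c) $\mathrm{OR}_k(\bar x)=x_1\vee\dots\vee x_k$ for some $k\ge1$, with or without $x=0$.*

In the notation of [4], these are $\mathrm{IL}_0$, $\mathrm{IL}_2$, $\mathrm{ID}_1$, $\mathrm{IR}_1$, $\mathrm{IR}_2$, $\mathrm{IS}_0^k$, $\mathrm{IS}_{02}^k$ and their duals. Case (a) is also covered by the calculi of [6, 8].

**Proposition 5.8.** *Every structure $A$ on $\{0,1\}$ with finitely many relations has a basis.*

*Proof.* We first treat cases (a)–(c). In each case $T$ consists of finitely many valid sequents expressing the properties listed below. We show that every finite subset of a model $X$ lies in an induced substructure that is a retract of a finite power of $A$. Lemma 2.3 then shows that $T$ is a basis. A one-point model will always be $A^0$, so we assume $|X|\ge2$.

*Case (a).* Let $T$ say that $X$ is an $\mathbb F_2$-vector space. If the relation $x=1$ is present, let $T$ also say that it holds of exactly one element, and that $1+1=1$ forces all elements to be equal. Every finite-dimensional subspace, containing $1$ if that relation is present, is isomorphic to a power of $A$. In the presence of $1$, use a basis whose sum is $1$.

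*Case (b).* Let $T$ say that the binary relation is the graph of an involution $\neg$, that there is exactly one element $0$, and that $\neg x=x$ forces all elements to be equal. A finite subset closed under $\neg$ and containing $0$ embeds in some $A^N$. A retraction onto it sends every other orbit of $\neg$ onto $\{0,\neg0\}$.

*Case (c).* Let $T$ say that exactly one element $1$ satisfies $\mathrm{OR}_k(x,\dots,x)$, and that $\mathrm{OR}_k(\bar x)$ implies $\mathrm{OR}_k(\bar y)$ whenever all entries of $\bar x$ occur in $\bar y$. Then $\mathrm{OR}_k$ is described by an upward closed family $\mathcal F$ among the non-empty sets of size at most $k$.

If $x=0$ is present, let $T$ also say three things: there is exactly one element $0$; if $F\in\mathcal F$ and $F\ne\{0\}$, then $F\setminus\{0\}\in\mathcal F$; and $0=1$ forces all elements to be equal.

Let $Y\subseteq X$ be finite and contain the named elements. For each non-empty $Z\subseteq Y$ with $|Z|\le k$ and $Z\notin\mathcal F$, define $h_Z\colon Y\to\{0,1\}$. It takes the value $0$ on $Z$ and on the element $0$, if present, and the value $1$ elsewhere. It is a homomorphism: if it vanished on some $F\in\mathcal F$, the axioms would give $Z\in\mathcal F$.

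The maps $h_{\{x\}}$ with $x\ne1$ separate the points of $Y$. Every tuple outside $\mathrm{OR}_k$ is sent to zeros by some $h_Z$. So these maps identify $Y$ with an induced substructure of a power of $A$. Sending all other elements of that power to $1$ is a retraction, because every tuple containing $1$ satisfies $\mathrm{OR}_k$.

By Proposition 5.6 and Theorem 5.7, it remains to allow negation as an automorphism, and to allow empty relations. Non-empty nullary relations are defined by truth and can be dropped.

*Negation.* Suppose all relations of $A$ are non-empty and negation is an automorphism. Add the relation $x=0$ to obtain $A_0$. Negation is not an automorphism of $A_0$, so $A_0$ has a basis $T_0$.

In each sequent of $T_0$, replace the atoms $x=0$ by $x=z$, where $z$ is a new free variable. The resulting sequents hold in $A$ for $z=0$, and by symmetry for $z=1$. Let $T$ consist of these and a sequent asserting that an element exists. A model of $T$ becomes a model of $T_0$ when any one of its elements is named $0$. So it satisfies all sequents valid in $A$.

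*Empty relations.* Suppose $A$ has an empty relation. Let $A'$ be $A$ without its empty relations, and start from a basis of $A'$. For each empty relation $R$, add sequents saying that $R(\bar x)$ implies every atomic formula in fresh variables. If some closed regular formula $\varphi_0$ is false in $A'$, fix one and add $\varphi_0\vdash R(\bar x)$.

Let $X$ be a model. It is non-empty, as $A'$ is. If one of the empty symbols holds of some tuple in $X$, then $X=A^0$ and we are done. Otherwise $\varphi_0$, if it exists, fails in $X$.

Suppose $\varphi\vdash\psi$ is valid in $A$ and $\varphi$ holds of some tuple in $X$. Then $\varphi$ contains no empty symbol. It is also satisfiable in $A'$: otherwise $\varphi\vdash\varphi_0$ would be valid in $A'$, and so would hold in $X$. Hence $\psi$ is satisfiable in $A$ and contains no empty symbol either. The sequent is therefore valid in $A'$, and holds in $X$. ∎

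*Proof of Theorem 3.3.* For $P=\mathbb B$, every language is finitely based by Theorem 3.8 and Lemmas 3.4 and 3.7. For the discrete two-element poset, use Proposition 5.8 and Lemma 5.5. The one-element poset is a retract of $\mathbb B$, so Lemma 3.5 applies to it. Proposition 4.4 completes part 1.

For $|P|\ge2$, part 2 follows from Proposition 5.4 and Lemma 3.4. For $|P|=1$, every relation is full or empty, so the empty relation $0\to0$ defines them all and part 1 applies. ∎

## 6 Conclusion

The existence of a finite complete calculus, established in [14] for one language, holds for all languages on two elements. It fails for some language on every larger poset. By Theorem 3.3(2), a finite calculus can always be recovered by enlarging the language. The examples of Section 4 show that this gain in expressive power is sometimes unavoidable.

We have not characterised the individual languages that are finitely based over larger posets, and we do not know whether this property is decidable.

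We have also assumed the black generators throughout. Without them one meets the linear inferences of Boolean logic, for which Das and Straßburger [11] rule out a complete polynomial-time linear rewriting system unless $\mathsf{NP}=\mathsf{coNP}$. Finally, our results concern the existence of derivations, and leave their optimal length open.

## Appendix A: Deriving the Clause Laws

**Lemma A.1.** *Every instance of (K1)–(K5) with types in $S$ is derivable in $E_S$.*

*Proof.* There is nothing to prove if $S$ is bounded, so let it be unbounded. The small instances of (K1)–(K3) give the following laws and their mirror images, whenever the generators involved are in $\Sigma_S$:

- $k_{2,1}$ is commutative and associative, with unit $k_{0,1}$;
- $(k_{1,2}\oplus\mathrm{id});(\mathrm{id}\oplus k_{2,1})=k_{2,1};k_{1,2}$, the Frobenius law;
- $k_{0,1};k_{1,0}=k_{0,0}$ and $\Delta;k_{2,1}=\mathrm{id}$.

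We derive each scheme in turn. The mirror schemes follow by mirror arguments. We use Lemma 5.1, whose proof needs only the A block.

*(K1)* follows from associativity and commutativity.

*(K2)* Repeated use of the Frobenius law and (co)associativity gives
$$(b_{n+1}\oplus\mathrm{id}_{m'});(\mathrm{id}_n\oplus a_{m'+1})=a_{m'+1};b_{n+1}.$$
So the left side of (K2) equals
$$(a_m\oplus\mathrm{id}_{m'});a_{m'+1};b_{n+1};(\mathrm{id}_n\oplus b_{n'}).$$
By (co)associativity and the (co)unit laws, this is $a_{m+m'};b_{n+n'}$. If both indices are zero, use $k_{0,1};k_{1,0}=k_{0,0}$.

*(K3)* By (K2), $s_{m+2,n}=(k_{2,1}\oplus\mathrm{id}_m);s_{m+1,n}$. Now use $\Delta;k_{2,1}=\mathrm{id}$.

*(K4)* The instances for $k_{1,2}$ and $k_{1,0}$ say that these are homomorphisms for $(\nabla,\eta)$. Hence so is $b_n$, which settles the case $m=0$. It also shows that composing with $b_n$ on the right preserves $\cap$ and $\top$. Symmetrically, composing with $\mathrm{id}_j\oplus a_m$ on the left preserves them, for any $j$. For $m\ge1$, write
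$$s_{m+1,n}=(\mathrm{id}\oplus a_m);k_{2,1};b_n$$
and apply the instance of (K4) for $k_{2,1}$.

*(K5)* The small instances include $\varepsilon;k_{0,1}\le\mathrm{id}$ and $\mathrm{id}\oplus\varepsilon\le k_{2,1}$. These give $a_m\oplus\varepsilon_{m'-m}\le a_{m'}$, and symmetrically $b_n\oplus\eta_{n'-n}\le b_{n'}$. Composing the two proves (K5) when $(m,n)\ne(0,0)$. When $(m,n)=(0,0)$, first use a small instance to pass to the type $(\min(m',1),\min(n',1))$, which lies in $S$ by contraction. ∎
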